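# Optimal recognition of totally nonnegative matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total positivity of a real $m\times p$ matrix can be tested with $mp$ inequalities. We prove that total nonnegativity can also be tested with $mp$ polynomial inequalities, and with no fewer. More generally, the totally nonnegative part of any partial flag variety of dimension $d$ is defined by exactly $d$ inequalities. We also give an explicit test with $mp(m+p)/2$ inequalities, and show that the exponent of the arithmetic complexity of deciding total nonnegativity is the exponent of matrix multiplication.

*Mathematics subject classification:* 15B48, 14P10, 14M15, 68Q25

*Key words:* totally nonnegative matrices; totally nonnegative cells; testing criteria; real spectrum

## 1 Introduction

A real $m\times p$ matrix is called *totally positive* when all of its minors are positive, and *totally nonnegative* (tnn) when none of them is negative. We write $[I|J]$ for the minor with row set $I$ and column set $J$. General references are [An, FJ, FZ].

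The *recognition problem* asks how to verify these properties without examining exponentially many minors. Gasca and Peña [GP] found $mp$ minors that decide total positivity. Launois and Lenagan [LL] showed that $mp$ minors also decide membership of any given *tnn cell*, that is, of the set of tnn matrices with a prescribed collection of vanishing minors. Their test changes from cell to cell, and they pointed out that no small test was known for total nonnegativity itself.

The closest earlier results known to us are these.

- By the theorem of Bröcker and Scheiderer, a subset of $\mathbb R^d$ defined by finitely many weak polynomial inequalities can be defined by $d(d+1)/2$ of them. This bound is sharp in general [Sc, ABR].
- Averkov and Bröcker [AB] proved that $d$ inequalities suffice for polyhedra.
- Karp [Ka] tested complete flags in $\mathbb R^n$ for total nonnegativity with $O(n^3)$ inequalities, and announced a test for invertible matrices.
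- Algorithms that branch on their input decide total nonnegativity of an $n\times n$ matrix in $O(n^3)$ operations [Cr, GP, AG].

Our main result (Theorem 4.3) is that the count of Gasca and Peña survives on the whole closed set: *there are polynomials $f_1,\dots,f_{mp}$ such that a real $m\times p$ matrix is tnn if and only if all of them are nonnegative at it*. No shorter list has this property. Moreover, the number of $f_j$ that are positive at a tnn matrix is the dimension of its cell. The corresponding result holds for Lusztig's totally nonnegative part of every partial flag variety, in every Lie type (Theorem 4.2). In general, neither minors nor linear combinations of minors can reach this size (Proposition 4.1).

The proof is an existence proof, and gives no bound for the degrees of the $f_j$. We therefore add two effective results. The first is an explicit test with $mp(m+p)/2$ inequalities, obtained by adapting Karp's method (Proposition 5.1). The second is that total nonnegativity can be decided in matrix multiplication time, and that no smaller exponent is possible (Theorem 5.3).

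In Section 2 we show that, near a cell of dimension $e'$, a cell of dimension $e$ needs only $e-e'$ inequalities. In Section 3 we use Bröcker's theory of fans to merge these local tests into a single test. The main theorems are deduced in Section 4, and the effective results occupy Section 5.

## 2 Cells and their neighbourhoods

We identify a variety with its set of real points. Each variety below is then biregular to an algebraic subset of some $\mathbb R^n$, and a regular function on it is a quotient $a/b$ of polynomials with $b$ nowhere zero [BCR, Chapter 3]. Since $a/b$ and $ab$ have the same sign, inequalities in regular functions can always be replaced by polynomial inequalities.

Let $G$ be a split semisimple real group with a pinning. Write $T$ for its torus, $B^\pm$ for its opposite Borel subgroups, $U^\pm$ for their unipotent radicals and $W$ for its Weyl group. Let $P\supseteq B^+$ be a parabolic subgroup, with Levi subgroup $L\supseteq T$, unipotent radical $U_P$ and opposite unipotent radical $U_P^-$. Let $W^P$ be the set of minimal coset representatives. For $w\in W^P$ and $v\le w$, put
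$$R_{v,w}=(B^+\dot wB^+\cap B^-\dot vB^+)/B^+ .$$
The image $\Pi_{v,w}$ of $R_{v,w}$ in $G/P$ is called a *stratum*. Let $S=(G/P)_{\ge0}$ be Lusztig's totally nonnegative part, a closed semialgebraic set.

We recall the following from [Lu], [Ri, §§5–7] and [MR, Proposition 5.2 and Theorem 11.3].

**Theorem 2.1.**

1. *The map $R_{v,w}\to\Pi_{v,w}$ is an isomorphism, and $\dim\Pi_{v,w}=\ell(w)-\ell(v)$. The strata partition $G/P$. The Zariski closure of a stratum is obtained by adding strata of smaller dimension.*
2. *A stratum $\Pi$ of dimension $e$ has a Zariski open subset isomorphic to $(\mathbb R^*)^e$, under which isomorphism the cell $S\cap\Pi$ corresponds to $\mathbb R_{>0}^e$.*

Matrices fit into this setting as follows. The $m\times p$ matrices form an open Schubert cell of the Grassmannian of $m$-planes in $\mathbb R^{m+p}$, in such a way that the Plücker coordinates are the minors together with the constant $1$. The tnn matrices are the points of $S$ in this chart, and their tnn cells are the cells of $S$ contained in it; see [Po, §3] and [TW].

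The next lemma is a version for $G/P$ of a product decomposition due to Kazhdan and Lusztig [KL]; see also [KWY]. Such decompositions were used to study the topology of $S$ in [GKL, BH]. We need one that is algebraic and valid along an entire stratum.

**Lemma 2.2.** *Let $\Pi'$ be a stratum. There are a Zariski open set $O\supseteq\Pi'$, an affine space $\Gamma$ and an isomorphism $O\cong\Pi'\times\Gamma$ that takes $\Pi'$ to $\Pi'\times\{0\}$ and takes $\Pi\cap O$, for each stratum $\Pi$, to a product $\Pi'\times\Gamma_\Pi$.*

*Proof.* Let $\Pi'=\Pi_{v,w}$, and set
$$N=\dot wU_P^-\dot w^{-1},\qquad K=\dot vU^-\dot v^{-1},\qquad N^\pm=N\cap U^\pm,\qquad K^\pm=K\cap U^\pm .$$
Each $n\in N$ factors uniquely as $n=n_+n_-=n'_-n'_+$, with $n_\pm,n'_\pm\in N^\pm$. The map $n\mapsto(n'_+,n_-)$ is $T$-equivariant and has invertible derivative at $1$. A one-parameter subgroup of $T$ contracts $N$ to $1$, so this map is an isomorphism $N\to N^+\times N^-$. The same statements and notation apply to $K$.

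For $k\in K$, the point $k\dot vB^+$ lies in the Schubert cell $B^+\dot wB^+/B^+$ exactly when $k_-\dot vB^+\in R_{v,w}$. Thus $k\dot vB^+\mapsto(k_-\dot vB^+,k'_+)$ identifies an open part of this Schubert cell with $R_{v,w}\times K^+$. Since $w\in W^P$, the map $y\mapsto y\dot wB^+$ identifies $N^+$ with the Schubert cell, and $\dot w(B^+\cap L)\dot w^{-1}\subseteq B^+$.

Let $O$ be the open set of points $n\dot wP$, with $n\in N$, for which
$$n'_+\dot w=k\dot vb\qquad\text{for some }k\in K,\ b\in B^+ .$$
Let $l\in B^+\cap L$ be the Levi component of $b$, and put $c=\dot wl\dot w^{-1}\in B^+$. This element normalises $N$ and $N^+$. Write $cn_-c^{-1}=u_+u_-$ with $u_\pm\in N^\pm$, and consider the map
$$O\longrightarrow R_{v,w}\times(K^+\times N^-),\qquad n\dot wP\longmapsto(k_-\dot vB^+;\ k'_+,\,u_-).$$
The first two coordinates determine $n'_+$, and hence $c$. For fixed $c$, the map $n_-\mapsto u_-$ is the automorphism of $N^+\backslash N\cong N^-$ induced by $c$. So the displayed map is an isomorphism. It takes $\Pi'$ to the locus $k'_+=u_-=1$. Put $\Gamma=K^+\times N^-$.

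It remains to show that $(k'_+,u_-)$ determines the stratum. Let $H\subseteq P\times P$ be the group of pairs with equal Levi components. Write $\sim$ for equality of double cosets in $(B^+\times B^-)\backslash(G\times G)/H$. Then
$$(n\dot w,n\dot w)\sim(n_-\dot w,\,n'_+\dot w)\sim(n_-\dot w,\,k'_+\dot vb)\sim(n_-\dot wl^{-1},\,k'_+\dot v)\sim(u_-\dot w,\,k'_+\dot v).$$
So it is enough to prove that $gP$ and $g'P$ lie in the same stratum whenever $(g,g)\sim(g',g')$.

After multiplying $g$ by an element of $P$, we may assume that $gB^+\in R_{v_1,w_1}$ with $w_1\in W^P$. Write $g'=b_+gp_1=b_-gp_2$, with $b_\pm\in B^\pm$ and $(p_1,p_2)\in H$. Then
$$g'p_1^{-1}=b_+g=b_-g\,p_2p_1^{-1},$$
and $p_2p_1^{-1}\in U_P\subseteq B^+$. Hence $g'p_1^{-1}B^+\in R_{v_1,w_1}$, as required. ∎

We shall use the open case of the Bröcker–Scheiderer theorem [BCR, §6.5]. It states that, in a real variety of dimension at most $k$, where $k\ge1$, a set defined by finitely many strict inequalities can be defined by $k$ of them. By convention, zero inequalities define the whole ambient set.

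**Proposition 2.3.** *Let $\Pi$ and $\Pi'$ be strata of dimensions $e\ge e'$.*

1. *The set $S\cap\Pi$ is defined in $\Pi$ by $e$ strict inequalities.*
2. *There is an open semialgebraic neighbourhood $\Omega$ of $S\cap\Pi'$ in $G/P$ such that $S\cap\Pi\cap\Omega$ is defined in $\Pi\cap\Omega$ by $e-e'$ strict inequalities.*

*Proof.* For (1), take the $e$ coordinates from Theorem 2.1(2) and clear their denominators. Then multiply each by the square of a polynomial whose zero set in $\Pi$ is the complement of the torus.

For (2), put $C=S\cap\Pi$ and $C'=S\cap\Pi'$. The cell $C'$ is connected and open in $\Pi'$, so $\Omega=C'\times\Gamma$ is an open neighbourhood of $C'$. If $\Pi=\Pi'$, then $\Pi\cap\Omega=C'$ and we are done. If $\Pi\ne\Pi'$ and $e=e'$, remove the closure of $\Pi$ from $\Omega$.

Suppose that $e>e'$. The cell $C$ is both open and closed in $\Pi$. For $z\in\Gamma_\Pi$, the connected set $C'\times\{z\}$ is therefore contained in $C$ or disjoint from it. Fixing $c_0\in C'$, we obtain
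$$C\cap\Omega=C'\times\Gamma_+,\qquad\text{where }\Gamma_+=\{z\in\Gamma_\Pi:(c_0,z)\in C\}.$$
By (1), $\Gamma_+$ is defined in $\Gamma_\Pi$ by strict inequalities. As $\dim\Gamma_\Pi\le e-e'$, it is defined by $e-e'$ of them. Pull these back to $O$. ∎

## 3 Fans

Let $X\subseteq\mathbb R^n$ be an algebraic set, and let $A$ be its ring of polynomial functions. A point $\alpha$ of the real spectrum $\operatorname{Sper}A$ consists of a prime ideal, its *support*, and an ordering of the residue field of that ideal. It assigns a sign $\alpha(f)\in\{0,\pm1\}$ to each $f\in A$. We use the following standard facts [BCR, Chapter 7].

- A formula defining a semialgebraic subset of $X$ also defines a subset of $\operatorname{Sper}A$, which we denote by the same letter. Inclusions are preserved.
- $\operatorname{Sper}A$ is compact in the topology in which all these subsets are open and closed.
- A semialgebraic subset of an irreducible algebraic set $V$ that contains no ordering of $\mathbb R(V)$ lies in a proper algebraic subset of $V$.
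- Call $\beta$ a *specialisation* of $\alpha$ if $\alpha(f)=\beta(f)$ whenever $\beta(f)\ne0$. In that case, a closed semialgebraic set containing $\alpha$ contains $\beta$, and an open one containing $\beta$ contains $\alpha$.

**Definition 3.1.** A *fan* is a family $(\alpha_\varepsilon)_{\varepsilon\in\mathbb F_2^r}$ of distinct points with a common support, such that $\varepsilon\mapsto\alpha_\varepsilon(f)\alpha_0(f)$ is a character of $\mathbb F_2^r$ for every $f$ outside the support.

A fan is thus an affine space over $\mathbb F_2$, and its *subfans* are its affine subspaces. The definition gives at once:

$(*)$ A set defined by $s$ inequalities, weak or strict, meets a fan either in the empty set or in a subfan of index at most $2^s$.

We need two theorems that go back to Bröcker; see [ABR, §VI.1 and §IV.7] and [Sc].

**Theorem 3.2.** *Let $\kappa$ be a field.*

1. *For every fan of orderings of $\kappa$, there is a valuation ring of $\kappa$ that is convex for each member, and on whose residue field the members induce at most two orderings.*
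2. *Let $C\subseteq Y$ be nonempty sets of orderings of $\kappa$, each defined by finitely many strict inequalities, and let $k\ge1$. Suppose that every fan in $Y$ with exactly one member in $C$ has at most $2^k$ members. Then $C$ is defined in $Y$ by $k$ strict inequalities.*

For the rest of this section, $X$ is partitioned into finitely many Zariski locally closed strata, each with a *level* in $\{0,\dots,d\}$. We assume that the union $Z_e$ of the strata of level at most $e$ is algebraic for each $e$. Points with the same support lie in the same stratum, so every fan has a level.

We also fix a closed semialgebraic set $S\subseteq X$ with the two properties found in Proposition 2.3.

**(A1)** If $\Sigma$ is a stratum of level $e$, then $S\cap\Sigma$ is defined in $\Sigma$ by $e$ strict inequalities.

**(A2)** If $\Sigma,\Sigma'$ are strata of levels $e\ge e'$, then $S\cap\Sigma'$ has an open semialgebraic neighbourhood $\Omega$ in $X$ such that $S\cap\Sigma\cap\Omega$ is defined in $\Sigma\cap\Omega$ by $e-e'$ strict inequalities.

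We construct the inequalities for $S$ one at a time. Let $0\le j<d$, suppose that $f_1,\dots,f_j\in A$ have been chosen, and put $Y=\{f_1\ge0,\dots,f_j\ge0\}$. The inductive hypotheses are as follows.

**(I1)** For $i\le j$, the polynomial $f_i$ vanishes on $Z_{i-1}$ and is positive on $S\setminus Z_{i-1}$.

**(I2)** $Y\cap Z_j\subseteq S$.

**(I3)** A fan in $Y$ of level $e>j$ with exactly one member in $S$ has at most $2^{e-j}$ members.

For $j=0$ they follow from (A1) and $(*)$.

**Definition 3.3.** An *obstruction* is either

- a single point of $Y\setminus S$, in $\operatorname{Sper}A$, of level $j+1$; or
- a fan in $Y$ of some level $e\ge j+2$ that has $2^{e-j}$ members, exactly one of them in $S$.

A function *removes* an obstruction if it is negative at one of its members.

**Lemma 3.4.** *For every algebraic set $Z\subseteq X$ there is an $f\in A$ that is nonnegative on $S$, zero on $Z\cap Z_j$ and positive on $(S\cap Z)\setminus Z_j$, and that removes every obstruction lying in $Z$.*

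*Proof.* We use noetherian induction on $Z$. If $Z\subseteq Z_j$, take $f=0$. Otherwise, choose an irreducible component $V$ of $Z$ that is not contained in $Z_j$. Its generic point lies in a stratum $\Sigma$ of some level $e>j$. Put $k=e-j$ and $\rho=1+\|x\|^2$.

**Step 1: a polynomial that works generically.** There are $g_1,\dots,g_k\in A$, none identically zero on $V$, such that
$$S=Y\cap\{g_1>0,\dots,g_k>0\}\tag{1}$$
on the orderings of $\mathbb R(V)$. Indeed, if none of these orderings lies in $S$, take $g_i=-1$. Otherwise $f_1,\dots,f_j$ are nonzero in $\mathbb R(V)$ by (I1), and Theorem 3.2(2) applies by (A1) and (I3).

It follows that (1) holds on $V$ outside a proper algebraic subset. Choose an algebraic set $Z'\subsetneq Z$ that contains this subset, the other components of $Z$, the sets $Z\cap Z_{e-1}$ and $V\setminus\Sigma$, and the zeros of each $g_i$ on $V$.

Let $q,z\in A$ be nonnegative, with zero sets $Z'$ and $Z$ respectively, and put $g_0=qg_1$. Then $g_0\ge0$ on $S\cap Z$. So, on the closed set $S\cap\{g_0\le0\}$, every zero of $z$ is a zero of $g_0$. By Łojasiewicz's inequality [BCR, §2.6], we have $g_0^{2a}\le c\rho^bz$ on that set, for some positive integers $a,b,c$. Hence
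$$g=g_0^{2a+1}+c\rho^bz(1+g_0^2)$$
is nonnegative on all of $S$ and has the same sign as $g_0$ on $Z$. In particular, the zero set of $g$ in $Z$ is $Z'$.

The polynomial $g$ removes every obstruction in $Z\setminus Z'$. If $k=1$, this is immediate from (1). If $k\ge2$, the signs of $g_1,\dots,g_k$ give an affine map from the fan to $\{\pm1\}^k$. By (1), exactly one member maps to $(1,\dots,1)$. The map is therefore injective, hence bijective, and $g_1$ is negative at some member.

**Step 2: gluing.** Let $f'$ be the polynomial given by the lemma for $Z'$. Take a nonnegative polynomial with zero set $Z_j$, and divide it by a constant and a power of $\rho$ to obtain a function $h$ with $0\le h\le1/(2\rho)$. For $\nu\ge1$, consider
$$f=h^\nu f'+g .$$
After multiplication by a power of $\rho$, this is a polynomial. It has the three required sign properties, and it removes all obstructions in $Z'$. We must choose $\nu$ so that it also removes those in $Z\setminus Z'$. In Step 3 we prove:

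**Claim.** *Each obstruction in $Z\setminus Z'$ either is removed by $f'$, or has a member at which $h^\nu|f'|<-g$ for some $\nu$.*

Regard the obstructions in $Z\setminus Z'$ as points (if $k=1$) or as $2^k$-tuples of points. They form a closed subset of a power of $\operatorname{Sper}A$. Indeed, each defining condition involves only finitely many signs, and the members of a tuple are automatically distinct when exactly one entry lies in $S$. Both alternatives in the Claim are open conditions, and the second persists when $\nu$ is increased. By compactness, one value of $\nu$ serves for all these obstructions.

In the second alternative, $f$ is negative at the member in question. In the first, $f'$ and $g$ are negative at a common member. This is clear for a single point. On a fan, both polynomials are positive at the member in $S$, so their signs are nontrivial characters, and a group is never the union of two proper subgroups. Thus $f$ removes the obstruction in either case.

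**Step 3: proof of the Claim.** Let $\mathcal F$ be an obstruction in $Z\setminus Z'$ for which the second alternative fails. By Step 1, $g<0$ at some member $\alpha$, and so
$$0<|g|\le h^\nu|f'|\quad\text{at }\alpha,\text{ for all }\nu.\tag{2}$$

Let $\kappa$ be the residue field of the support of $\mathcal F$. If $\mathcal F$ is a fan, let $\mathcal V\subseteq\kappa$ be a valuation ring as in Theorem 3.2(1). If $\mathcal F$ is a single point, let $\mathcal V$ be the convex hull of $\mathbb R$ in $\kappa$. In both cases $h$ is a nonzero element of $\mathcal V$.

The ring $\mathcal W=\mathcal V[1/h]$ is a valuation ring, convex for every member of $\mathcal F$. It contains $\rho$, since $\rho\le1/h$, and so it contains the image of $A$. Let $\mathfrak p\subseteq A$ be the inverse image of its maximal ideal.

Each $\beta\in\mathcal F$ induces an ordering on the residue field of $\mathcal W$, and thereby a specialisation $\beta'$ with support $\mathfrak p$. These specialisations form a fan $\mathcal F'$ in $Y\cap Z$, and the map $\beta\mapsto\beta'$ is affine. As $h$ is a unit of $\mathcal W$, the fan $\mathcal F'$ lies in a stratum $\Sigma'$ of some level $e'$ with $j<e'\le e$.

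We next show that
$$\mathcal F'\subseteq Z'\quad\text{if }\mathcal W\ne\mathcal V\text{ or }\mathcal F\text{ is a single point.}\tag{3}$$
Otherwise $g$ is a unit of $\mathcal W$, so $h^\mu f'/g\in\mathcal V$ for some $\mu$. By (2), at $\alpha$ this element has absolute value at least $h^{\mu-\nu}$ for all $\nu$. By convexity $1/h\in\mathcal V$, so $\mathcal W=\mathcal V$. Since $h\le1/2$, the element also exceeds every real number in absolute value, so $\mathcal V$ is not the convex hull of $\mathbb R$. This proves (3).

Suppose that $\mathcal F=\{\alpha\}$. Then $e'=e=j+1$. If $\alpha'$ were in $S$, then $\alpha$ would lie in the neighbourhood $\Omega$ of (A2), and hence in $S$. Thus $\alpha'$ is an obstruction in $Z'$. So $f'$ is negative at $\alpha'$, and therefore at $\alpha$.

Now suppose that $\mathcal F$ is a fan, so that $e\ge j+2$. The set $S\cap\mathcal F'$ is nonempty because $S$ is closed, and it is a subfan by (A1). Its inverse image in $\mathcal F$ is a subfan that lies in $\Sigma\cap\Omega$ and has exactly one member in $S$. By (A2) and $(*)$, this inverse image has at most $2^{e-e'}$ members. Therefore
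$$\frac{|\mathcal F'|}{|S\cap\mathcal F'|}\ \ge\ \frac{2^{e-j}}{2^{e-e'}}=2^{e'-j}.\tag{4}$$

If $\mathcal W=\mathcal V$, then $|\mathcal F'|\le2$. So (4) gives $e'=j+1<e$, and $\mathcal F'\subseteq Z\cap Z_{e-1}\subseteq Z'$. Together with (3), this shows that $\mathcal F'\subseteq Z'$ in all cases.

By (4), $\mathcal F'$ has a subfan with $2^{e'-j}$ members, exactly one of them in $S$. This subfan is an obstruction if $e'\ge j+2$, and its member outside $S$ is an obstruction if $e'=j+1$. Hence $f'$ is negative at some $\beta'$, and therefore at $\beta$. So $f'$ removes $\mathcal F$. ∎

**Proposition 3.5.** *Under (A1) and (A2), there are $f_1,\dots,f_d\in A$ such that*
$$S=\{x\in X:f_1(x)\ge0,\dots,f_d(x)\ge0\}.$$
*Each $f_i$ vanishes on $Z_{i-1}$ and is positive on $S\setminus Z_{i-1}$.*

*Proof.* Given $f_1,\dots,f_j$, let $f_{j+1}$ be supplied by Lemma 3.4 with $Z=X$. Then (I1) holds for $j+1$. A point that violated (I2) for $j+1$ would be an obstruction not removed by $f_{j+1}$. By (I3) for $j$, the same is true of a fan that violated (I3) for $j+1$. So the induction continues. When $j=d$, (I1) and (I2) give $Y=S$. ∎

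## 4 Recognition

We first explain why minors alone are not enough. Part (1) below is folklore. The weighting used in part (2) is a standard device for counting families of crossing chords.

**Proposition 4.1.**

1. *For each minor, there is a matrix at which it is the only negative minor.*
2. *A test for total nonnegativity of $2\times p$ matrices by weak inequalities in linear combinations of $1$ and the minors has at least $p(\frac12+\frac13+\dots+\frac1p)$ inequalities.*

*Proof.* (1) Let $V$ be a totally positive $k\times(k-1)$ matrix, and put $B=VV^{T}$ (so $B=0$ if $k=1$). By the Cauchy–Binet formula, $\det B=0$ and all other minors of $B$ are positive. Lowering the top left entry slightly makes only the determinant negative. Place the result in the given $k$ rows and $k$ columns, with zeros elsewhere.

(2) Each combination in the test has nonnegative coefficients. To see this, evaluate it at $0$ and at large multiples of order-preserving partial permutation matrices.

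Fix $a<b$. Consider the matrix whose $l$th column is zero for $a<l<b$ and is $(1,\theta_l)^T$ otherwise, where
$$0<\theta_1<\dots<\theta_a=\theta_b<\dots<\theta_p .$$
Lowering $\theta_b$ slightly makes only $[12|ab]$ negative. Some combination is negative for arbitrarily small perturbations of this kind, and we assign it to $(a,b)$. It involves $[12|ab]$ and vanishes at the unperturbed matrix. So it involves no other minor $[12|cd]$ unless $c$ or $d$ lies strictly between $a$ and $b$.

Consequently, the pairs assigned to one combination cross one another. If there are $s$ of them, they satisfy $a_1<\dots<a_s<b_1<\dots<b_s$, so each has $b_i-a_i\ge s$. Their weights $1/(b_i-a_i)$ thus sum to at most $1$. The total weight of all pairs is $p(\frac12+\dots+\frac1p)$. ∎

Proposition 3.5 shows that general polynomials do better.

**Theorem 4.2.** *Let $d=\dim G/P$. There are regular functions $f_1,\dots,f_d$ on the real points of $G/P$ such that*
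$$(G/P)_{\ge0}=\{f_1\ge0,\dots,f_d\ge0\}.$$
*On a cell of dimension $e$, the first $e$ of them are positive and the others vanish. Fewer than $d$ inequalities cannot define $(G/P)_{\ge0}$, even within a nonempty Zariski open subset.*

*Proof.* Give each stratum its dimension as its level. Theorem 2.1 and Proposition 2.3 verify the hypotheses of Proposition 3.5, which yields the $f_i$.

For the lower bound, let $t_1,\dots,t_d$ be the coordinates from Theorem 2.1(2) on the open stratum. Consider the orderings of $\mathbb R(t_1,\dots,t_d)$ in which each $t_i$ is infinitesimal over $\mathbb R(t_1,\dots,t_{i-1})$. There is one for each choice of the signs of the $t_i$. The sign of a polynomial is that of its dominant term, so these $2^d$ orderings form a fan. The fan lies in every nonempty Zariski open set, and exactly one member lies in $(G/P)_{\ge0}$. Now apply $(*)$. ∎

We restrict to the matrix chart of the Grassmannian and clear denominators by squares. This gives our main result.

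**Theorem 4.3.** *There are real polynomials $f_1,\dots,f_{mp}$ in the entries of an $m\times p$ matrix such that, for every real $m\times p$ matrix $M$, the following are equivalent.*

1. *$M$ is totally nonnegative.*
2. *$f_j(M)\ge0$ for $j=1,\dots,mp$.*

*When these conditions hold, $f_j(M)>0$ if and only if $j$ is at most the dimension of the tnn cell containing $M$. No list of fewer than $mp$ polynomials makes (1) and (2) equivalent.*

In particular, $M$ is totally positive exactly when all the $f_j(M)$ are positive. So a single list serves for both properties.

**Example 4.4.** The matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is tnn if and only if $b$, $c$, $a+d$ and $ad-bc$ are nonnegative. The elementary symmetric functions of these four polynomials may be taken as $f_1,\dots,f_4$.

## 5 Efficient recognition

We begin with an explicit test. It follows the method of Karp [Ka]: move along a polynomial path that eventually becomes totally positive, and watch the boundary.

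Let $\Lambda_m$ be the $m\times m$ matrix with ones just below the diagonal and zeros elsewhere. For an $m\times p$ matrix $M$, put
$$M(t)=e^{t\Lambda_m}Me^{t\Lambda_p^T}+\left(\frac{t^{i+j-1}}{(i-1)!\,(j-1)!\,(i+j-1)}\right)_{i,j}.$$
Each of the $m+p-1$ diagonals of a matrix is the main diagonal of a square submatrix. We call the determinants of these submatrices the *diagonal minors*.

**Proposition 5.1.** *The matrix $M$ is tnn if and only if the diagonal minors of $M(t)$, as polynomials in $t$, have nonnegative coefficients. Their leading coefficients are positive constants, so this test has $mp(m+p)/2$ inequalities.*

*Proof.* We have $M(0)=M$ and $M'(t)=\Lambda_mM(t)+M(t)\Lambda_p^T+E_{11}$, where $E_{11}$ is a matrix unit. So the derivative of $[I|J](M(t))$ is the sum of the minors of $M(t)$ obtained from $[I|J]$ by one of these moves:

- lower one row index, or one column index, by one, to an unused positive index;
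- if $1\in I\cap J$, delete row $1$ and column $1$.

Here the empty minor is $1$. Every nonempty minor admits a move, and each move lowers $\sum I+\sum J-|I|$ by one. Hence $[I|J](M(t))$ has degree $\sum I+\sum J-|I|$ and a positive constant as leading coefficient. Its other coefficients are nonnegative combinations of minors of $M$.

This proves necessity, and it shows that $M(t)$ is totally positive for large $t$, whatever $M$ is. The diagonal minors have degrees $mj$ for $1\le j\le p$ and $ip$ for $1\le i<m$. These sum to $mp(m+p)/2$.

For sufficiency, let $t_0\ge0$ be least such that $M(t)$ is totally positive for all $t>t_0$. Then $M(t_0)$ is tnn. Suppose that $t_0>0$, so that the diagonal minors of $M(t_0)$ are positive. All principal minors of a nonsingular tnn matrix are positive [An, §3]. Hence $M(t_0)$ has a positive minor on any consecutive rows and consecutive columns that include the last row or the last column. By the criterion of Gasca and Peña, in the form given in [LL, §2], $M(t_0)$ is totally positive. This is an open condition, contrary to the choice of $t_0$. So $t_0=0$, and $M$ is tnn. ∎

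We turn to algorithms. We use a form of Neville elimination in which every decision depends on only two entries, and arrange it in blocks as Schönhage [Sö] did for unitary triangularisation.

Let $a$ and $b$ be the entries of a matrix in positions $(i-1,j)$ and $(i,j)$. The *step* $(i,j)$ multiplies rows $i-1,i$ on the left by a matrix $Q$ and records a matrix $E$, as follows.

- If $b=0$, then $Q$ and $E$ are the identity.
- If $ab\ne0$, then $Q=\left(\begin{smallmatrix}1&0\\-b/a&1\end{smallmatrix}\right)$ and $E=Q^{-1}$. We call $b/a$ the *multiplier*.
- If $a=0\ne b$, then $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

We extend $Q$ and $E$ by the identity on the other rows. The step makes the $(i,j)$ entry zero. Unless the multiplier is negative, $E$ is nonnegative and bidiagonal, and hence tnn.

The next lemma is Whitney's reduction theorem in the form that we need.

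**Lemma 5.2.** *Let $M$ be tnn. Suppose that, in the submatrix on rows $i-1,\dots,m$, the first nonzero column is column $j$ and equals $(a,b,0,\dots,0)^T$ with $b>0$. Then, for the step $(i,j)$, the matrix $QM$ is tnn and $M=EQM$.*

*Proof.* If $a=0$, the $2\times2$ minors force row $i-1$ to be zero, and the result is clear. If $a>0$ and $j=1$, it is Whitney's theorem [Wh]; see also [FJ, §2.2].

Otherwise we use induction on the size of $M$. A zero first column can be deleted. If the first column is nonzero, its nonzero entries lie above row $i-1$. By the cases already treated, we may clear it below the top entry by steps on those rows. We may then clear the first row to the right of that entry by the transposed steps.

This gives $M=E_1\,(x\oplus M_2)\,E_2$, where $x>0$, the matrices $E_1,E_2,M_2$ are tnn, and $E_1$ commutes with $Q$. Each column step either subtracts a multiple of a column from the next one, or moves a zero column to the right. So it does not alter the entries of the first nonzero column of rows $i-1,\dots,m$. The induction hypothesis therefore applies to $M_2$, and $QM=E_1\,Q(x\oplus M_2)\,E_2$ is tnn. ∎

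Let $\omega$ be the exponent of matrix multiplication over $\mathbb R$. We count arithmetic operations and sign tests on real numbers.

**Theorem 5.3.** *Suppose that $n\times n$ matrices can be multiplied in $O(n^\tau)$ operations, where $\tau>2$. Then total nonnegativity of a matrix with at most $n$ rows and $n$ columns can be decided in $O(n^\tau)$ operations.*

*Conversely, every algebraic computation tree that decides total nonnegativity, or total positivity, of $n\times n$ matrices has depth $\Omega(n^\omega)$.*

*Proof.* **The algorithm.** A *sweep* performs the steps $(i,j)$ with $i>j$, taking the columns from left to right and each column from the bottom up. Its result is upper triangular.

A *pass* on a matrix $M$ of rank $r$ proceeds as follows. Find the lexicographically first set of $r$ independent columns; this costs $O(n^\tau)$ operations [BCS, Chapter 16]. Sweep the submatrix formed by these columns, obtaining the products $Q=\cdots Q_2Q_1$ and $E=E_1E_2\cdots$. Reject $M$ if some multiplier is negative or if $M\ne EQM$. Otherwise, replace $M$ by the transpose of the first $r$ rows of $QM$. The remaining rows of $QM$ are zero.

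While the $j$th chosen column is being treated, all earlier columns of the full matrix vanish from row $j$ down, since they are combinations of the first $j-1$ chosen columns. So Lemma 5.2 applies at each nontrivial step. Hence a tnn matrix is not rejected, and its replacement is tnn. Conversely, if $M$ is not rejected and its replacement is tnn, then $M=E(QM)$ is a product of tnn matrices.

After one pass the matrix has full column rank. After two it is invertible and lower triangular. If it survives a third pass, then $E$ is invertible, so no rows were exchanged, and the result is diagonal. We accept exactly when this diagonal matrix is nonnegative.

**The cost of a sweep.** Pad the matrix with zeros to size $2n\times n$, where we may take $n$ to be a power of two. Index the steps by $(s,j)$, where $i=s+j$ and $1\le s,j\le n$. If $j'<j$ and $s'<s$, the steps $(s',j')$ and $(s,j)$ involve disjoint pairs of rows. So the steps may be performed in any order in which $(s',j')$ precedes $(s,j)$ whenever $s'\ge s$ and $j'\le j$.

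Divide the square of indices into four equal squares, and treat them in such an order. The square with $s-s_0$ and $j-j_0$ in $\{1,\dots,n/2\}$ involves only rows $s_0+j_0+1,\dots,s_0+j_0+n$. Its decisions depend only on columns $j_0+1,\dots,j_0+n/2$. It is therefore the same problem for an $n\times(n/2)$ submatrix.

Each recursive call returns its products $Q$ and $E$, and reports any negative multiplier. Updating the matrix and the accumulated products takes a bounded number of matrix multiplications. The cost thus satisfies $T(n)\le4T(n/2)+O(n^\tau)$, whence $T(n)=O(n^\tau)$.

**The lower bound.** Take a tree of depth $D$. Represent each value that it computes by a numerator and a denominator. These are polynomials in the entries, computable without division using $O(D)$ multiplications.

Let $B$ be the singular $n\times n$ matrix from the proof of Proposition 4.1(1). Near $B$ the irreducible hypersurface $\det=0$ is smooth, and it separates totally positive matrices from matrices that are not tnn. Choose $M_0$ on this hypersurface, near $B$, at which no numerator or denominator in the tree vanishes unless it is divisible by $\det$.

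If no nonzero numerator on the path of $M_0$ were divisible by $\det$, all matrices near $M_0$ would follow that path and receive the same answer. So some nonzero multiple of $\det$ can be computed with $O(D)$ multiplications.

Andrews [And] proved that computing any nonzero polynomial in the ideal generated by $\det$ requires a number of multiplications at least a fixed positive multiple of the border rank of $\lfloor n/4\rfloor\times\lfloor n/4\rfloor$ matrix multiplication. That border rank is at least $\lfloor n/4\rfloor^\omega$ [BCS, Chapter 15]. Hence $D=\Omega(n^\omega)$. ∎

Theorems 4.3 and 5.3 determine the least number of inequalities and the exponent of the running time. We do not know whether the $mp$ polynomials of Theorem 4.3 can be chosen so that they are themselves computable in polynomial time.
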